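\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newdefinition{definition}{Definition}
\newdefinition{observation}{Observation}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\td}{\mathtt{d}}
\newcommand{\dol}{\text{\tt \$}}
\newcommand{\sre}{\mathtt{sre}}

\begin{document}

\begin{frontmatter}

\title{Smallest Suffixient Sets: \texorpdfstring{\\}{} A Short Proof of Their Additive Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The size $\chi$ of a smallest suffixient set measures how repetitive a string is. Fujimaru, Navarro, Romana, and Urbina proved that, on strings of length $n$, its worst-case increase is $\Theta(1)$ when a symbol is appended or prepended, $\Omega(\sqrt n)$ under an edit or a rotation, and $\Theta(n)$ under reversal.

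We give a simpler proof of this theorem, which never lists the supermaximal extensions of a string. One count of positions handles insertions, deletions, substitutions, and rotations together, on binary strings. Another handles reversals, using four symbols instead of $\Theta(n)$. In a separate argument, we show that the bound $\Omega(\sqrt n)$ is tight, as those authors conjectured.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Indexes for repetitive text collections are usually compared through the repetitiveness measures that bound their size~\cite{Nav21}. One of the newest measures is $\chi$, the least size of a \emph{suffixient set}~\cite{DGLMP23}. Given random access to the text, $O(\chi)$ further words are enough to locate an occurrence of a pattern and to report its maximal exact matches~\cite{arrays}. Since collections change over time, it matters how far a single operation can move such a measure. This is called its \emph{sensitivity}~\cite{AFI23}.

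The sensitivity of $\chi$ was studied by Navarro, Romana, and Urbina~\cite{NRU25}, and then by Fujimaru, Navarro, Romana, and Urbina~\cite{FNRU26}. The additive bounds of the latter paper~\cite[Thm.~1]{FNRU26} are restated below as Theorem~\ref{thm:main}. The effect of adding a symbol at either end has also been described in suffix tree terms by K\"oppl and Kucherov~\cite{KK26}. We know of no other proof of the lower bounds for edits, rotations, and reversals.

Most of the proof in~\cite{FNRU26} is spent on edits and rotations. It determines all the supermaximal extensions of five families of binary strings, each with three to seven groups of extensions, and compares the totals. The strings combine blocks of the form $\tb^i\ta\tb^{m-i}$ with one $\ta$ placed between two long runs of $\tb$'s. Fujimaru, Mieno, and Inenaga~\cite{FMI25} use the same ingredients for minimal unique substrings.

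In this paper we keep those ingredients, but arrange them so that no classification is needed. We write each block $u_i=\tb^i\ta\tb^{m-i}$ once, for the whole range $0\le i\le m$. For $0<i<m$, the resulting string contains $\ta u_i\ta$, $\ta u_i\tb$, and $\tb u_i\ta$, but not $\tb u_i\tb$. While the strings $\tb u_i\tb$ are absent, about $2m$ positions form a suffixient set. A single operation creates all of them, and then about $4m$ positions are needed. Besides being shorter, this argument raises the additive gap from about $\sqrt n$ to about $2\sqrt n$, and the limiting ratio from $3/2$ to $2$.

The other two claims already had short proofs. For appends and prepends, we merge the two arguments of~\cite[Sec.~4.1]{FNRU26} into one. For reversals, we replace two further lists of extensions by a count, which also reduces the alphabet from $\Theta(n)$ symbols to four. The only outside fact we use is that de Bruijn sequences exist.

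The whole proof is in Section~\ref{sec:additive}. Section~\ref{sec:tight} is an addition, on which that proof does not depend. It establishes the $O(\sqrt n)$ upper bound conjectured in~\cite[Sec.~8]{FNRU26}.

\section{Preliminaries}

We consider strings $w=w[1\dd n]$ over a finite alphabet $\Sigma$, and reserve a terminator $\dol\notin\Sigma$. We write $|w|$ for the length of $w$ and $w^R$ for its reverse. The \emph{rotations} of $w$ are the strings $yx$ such that $w=xy$. An integer $d\ge1$ is a \emph{period} of $w$ if $w[i]=w[i+d]$ whenever both sides are defined.

For every $k\ge1$ there is a string of length $|\Sigma|^k+k-1$ that contains each string of $\Sigma^k$ exactly once~\cite{Mar34}. It is called a \emph{de Bruijn sequence} of order $k$.

The operations $\mathtt{ins}$, $\mathtt{del}$, and $\mathtt{sub}$ insert, delete, and substitute one symbol. The operations $\mathtt{append}$ and $\mathtt{prepend}$ add one symbol at the end and at the beginning, while $\mathtt{rot}$ and $\mathtt{rev}$ rotate and reverse the string. If $\rho(w)$ is the set of possible results of applying $\rho$ to $w$, the \emph{additive sensitivity} of a measure $\mu$ to $\rho$ is
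\[
AS_{\mu,\rho}(n)=\max\{\mu(w')-\mu(w) \mid w\in\Sigma^n,\ w'\in\rho(w)\}.
\]

\section{Suffixient Sets and the Measure \texorpdfstring{$\chi$}{chi}}

The next two definitions apply to strings with or without a terminator.

\begin{definition}[Right-extensions~\cite{arrays,FNRU26}]
A possibly empty string $x$ is \emph{right-maximal} in $w$ if $xa$ and $xb$ occur in $w$ for some symbols $a\neq b$. In that case $xa$ and $xb$ are \emph{right-extensions} of $w$.
\end{definition}

\begin{definition}[Suffixient Set~\cite{arrays,FNRU26}]
A position $j$ of $w$ \emph{covers} the suffixes of $w[1\dd j]$. A set of positions is \emph{suffixient} for $w$ if each right-extension of $w$ is covered by one of them. We denote by $\sre(w)$ the least size of such a set.
\end{definition}

\begin{definition}[Measure $\chi$~\cite{arrays,FNRU26}]
For $w\in\Sigma^*$, let $\chi(w)=\sre(w\dol)$.
\end{definition}

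In~\cite{FNRU26}, $\sre$ counts the \emph{supermaximal} extensions, namely the right-extensions that are not proper suffixes of other ones. This is the same number: those extensions need one position each, and their positions cover all the rest.

We will use two immediate facts. Suffixes of right-maximal strings are right-maximal, and no position covers two different strings of the same length.

\section{Additive Sensitivity of \texorpdfstring{$\chi$}{chi} to String Operations}\label{sec:additive}

Our goal is the following theorem. Each subsection prepares one claim, and the proof is assembled after the last one.

\begin{theorem}[{cf.~\cite[Thm.~1]{FNRU26}}]\label{thm:main}
The measure $\chi$ satisfies:
\begin{enumerate}
\item $AS_{\chi,\rho}(n)=\Theta(1)$ for $\rho\in\{\mathtt{append},\mathtt{prepend}\}$;
\item $AS_{\chi,\rho}(n)=\Omega(\sqrt n)$ for $\rho\in\{\mathtt{ins},\mathtt{del},\mathtt{sub},\mathtt{rot}\}$;
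\item $AS_{\chi,\mathtt{rev}}(n)=\Theta(n)$.
\end{enumerate}
Claims 1 and 2 hold whenever $|\Sigma|\ge2$, and Claim 3 whenever $|\Sigma|\ge4$, with constants independent of $\Sigma$.
\end{theorem}

\subsection{Appending and prepending symbols}

We treat both ends of the string at once. In this lemma, $\dol$ is allowed as an ordinary symbol.

\begin{lemma}\label{lem:ends}
Let $w'\in\{wc,cw\}$ for a symbol $c$. Then $\sre(w')\le\sre(w)+2$. If all the right-extensions of $w'$ occur in $w$, then $\sre(w')\le\sre(w)$.
\end{lemma}

\begin{proof}
The right-extensions of $w$ can be covered by $\sre(w)$ positions of $w'$. Call a substring of $w'$ \emph{new} if it does not occur in $w$. If no right-extension of $w'$ is new, then all of them are right-extensions of $w$, and we are done.

Otherwise, let $ua$ be the longest new right-extension, and let $ub$ occur in $w'$, with $b\ne a$. Every new right-extension is a suffix of $ua$. For $wc$, this holds because new strings are suffixes of $wc$. For $cw$, new strings are prefixes that occur only once and so are not right-maximal. Hence only the shortest of them can be a right-extension.

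Add two positions, covering $ua$ and $ub$. It remains to cover each right-extension $xe$ of $w'$ that occurs in $w$ but is not a right-extension of $w$. Some other extension of $x$ must then be new, so $x$ is a suffix of $u$. The right-extension $xb$ does not end with $a$, so it is not new. Only $e$ follows $x$ in $w$, so $e=b$, and $xe$ is a suffix of $ub$.
\end{proof}

\begin{corollary}\label{cor:ends}
For nonempty $w\in\Sigma^*$ and $c\in\Sigma$, we have $\chi(w)\le\sre(w)+2$, $\chi(cw)\le\chi(w)+2$, and $\chi(wc)\le\chi(w)+2$.
\end{corollary}

\begin{proof}
The first two bounds are cases of Lemma~\ref{lem:ends}. The third follows from the first, because a suffixient set for $w\dol$ is also suffixient for $wc$. Indeed, the set contains the last position, in order to cover $\dol$. A right-extension of $wc$ not covered by that position occurs in $w$, and it remains a right-extension when the final $c$ is replaced by $\dol$.
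\end{proof}

\subsection{Sensitivity to edit operations and rotations}

Fix $m\ge2$, and define
\[
u_i=\tb^i\ta\tb^{m-i}\quad(0\le i\le m),\qquad
B=\ta\,u_0\,\ta\,u_1\,\ta\cdots\ta\,u_m\,\ta .
\]
The string $B$ has length $m^2+3m+3$, contains $2m+3$ occurrences of $\ta$, and starts and ends with $\ta\ta$.

\begin{observation}\label{obs:three}
For $0<i<m$, the strings $\ta u_i\ta$, $\ta u_i\tb$, and $\tb u_i\ta$ occur in $B$, and $\tb u_i\tb$ does not.
\end{observation}

\begin{proof}
The numbers of $\tb$'s between consecutive $\ta$'s of $B$ are
\[
0,\ m,\ 1,\ m-1,\ 2,\ m-2,\ \dots,\ m,\ 0 .
\]
A pair of positive integers appears consecutively in this list exactly when its sum is $m$ or $m+1$. The pairs $(i,m-i)$, $(i,m-i+1)$, and $(i+1,m-i)$ give the first three strings. The fourth would need a sum of at least $m+2$.
\end{proof}

The next two lemmas show that supplying the missing strings roughly doubles $\chi$.

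\begin{lemma}\label{lem:large}
If $w$ contains both $B$ and $\tb^m\ta\tb^m$, then $\chi(w)\ge4m-4$.
\end{lemma}

\begin{proof}
For $0<i<m$, the string $\tb u_i\tb$ occurs in $\tb^m\ta\tb^m$. By Observation~\ref{obs:three}, $\ta u_i\ta$, $\ta u_i\tb$, $\tb u_i\ta$, and $\tb u_i\tb$ are then all right-extensions of $w\dol$. These are $4(m-1)$ different strings of the same length.
\end{proof}

\begin{lemma}\label{lem:small}
Let $v=xBy$, where $x,y\in\{\ta,\tb\}^*$ do not contain $\tb\ta\tb$ and have at most two $\ta$'s in total. Then $\chi(v)\le2m+14$.
\end{lemma}

\begin{proof}
Since $B$ starts and ends with $\ta\ta$, every occurrence of $\tb\ta\tb$ in $v$ lies inside $B$, and so do the two runs of $\tb$'s around its $\ta$. Hence, for $0<i<m$, the string $\tb u_i\tb$ does not occur in $v$, and $\tb u_i$ is not right-maximal in $v$.

We first cover the right-extensions of $v$ that end with $\ta$. Take all the positions holding an $\ta$ and, for each $0<i<m$, discard one that covers $\tb u_i\ta$. This leaves a set $P$ of at most $(2m+5)-(m-1)=m+6$ positions. A right-extension covered by the position discarded for $i$ is a suffix of $u_i\ta$, because $\tb u_i$ is not right-maximal. It is therefore also covered by a position covering $\ta u_i\ta$, and no such position was discarded.

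Now, for each position of $P$, take the longest right-extension $z\ta$ it covers and add a position covering $z\tb$. As $v$ is binary, any right-extension $z'\tb$ comes with the right-extension $z'\ta$. The latter is a suffix of one of the chosen strings $z\ta$, so $z'\tb$ is a suffix of $z\tb$ and is covered. Thus $\sre(v)\le2(m+6)$, and Corollary~\ref{cor:ends} gives the claim.
\end{proof}

\subsection{Sensitivity to string reversal}

We add to a de Bruijn sequence a symbol that is determined by its left neighbor, but not by its right one. Let $D$ be a de Bruijn sequence of order $k$ over $\{\ta,\tb,\tc\}$. For a string $x$ over this alphabet, let $h(x)$ be obtained by writing $\td$ after every $\tb$ and every $\tc$, and $g(x)$ by writing $\td$ before them.

\begin{lemma}\label{lem:reverse}
If $w=\td^t\,h(D)$ with $t\ge1$, then $\chi(w)\le3^k+k+1$ and $\chi(w^R)\ge4\cdot3^{k-1}$.
\end{lemma}

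\begin{proof}
Let $z\td$ be a right-extension of $w\dol$. The symbols $\tb$ and $\tc$ are always followed by $\td$, and $\ta$ never is, so $z$ is empty or ends with $\td$. As $\td\td$ can occur only within the prefix $\td^t$, position $t$ covers $z\td$. The $3^k+k$ positions of $w\dol$ that do not hold $\td$ cover all the other right-extensions.

Next, $w^R=g(D^R)\,\td^t$, and $D^R$ contains every string of $\{\ta,\tb,\tc\}^k$. So, for each $x\in\{\ta,\tb,\tc\}^{k-1}$, the strings
\[
g(x)\,\ta,\qquad g(x)\,\td,\qquad g(x)\,\td\tb,\qquad g(x)\,\td\tc
\]
occur in $w^R$ and form two pairs of right-extensions. A position covers at most one of these $4\cdot3^{k-1}$ strings: the last $k-1$ symbols other than $\td$ before it determine $x$, and its own symbol determines which of the four it is.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
For Claim 1, the upper bound is Corollary~\ref{cor:ends}. For the lower bound, the last two positions of $\ta^n\dol$ are suffixient, whereas $\ta^n\tb\dol$ and $\tb\ta^n\dol$ need a position for each of their three symbols.

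For Claim 2, let $n\ge25$, $m=\lfloor\sqrt n\rfloor-3$, and $t\ge m$. The string $w=\tb^t\ta\tb^mB$ is obtained from
\[
\tb^{t+m}B,\qquad \tb^t\ta\ta\tb^mB,\qquad \tb^{t+m+1}B,\qquad \ta\tb^mB\,\tb^t
\]
by an insertion, a deletion, a substitution, and a rotation, respectively. Let $v$ be any of these four strings. For $t=m$ we have $|v|\le m^2+5m+5\le n$, so we can choose $t$ to make $|v|=n$. Lemmas~\ref{lem:large} and~\ref{lem:small} give
\[
\chi(w)-\chi(v)\ge(4m-4)-(2m+14)=2\lfloor\sqrt n\rfloor-24 .
\]

For Claim 3, the upper bound holds because $\chi\le n+1$. Given $n\ge9$, choose $k$ with $3^{k+1}\le n<3^{k+2}$. Since $|h(D)|\le2(3^k+k-1)<3^{k+1}$, we can choose $t$ in Lemma~\ref{lem:reverse} to make $|w|=n$. Then $\chi(w^R)-\chi(w)\ge3^{k-1}-k-1=\Omega(n)$.
\end{proof}

With $t=1$, the string of Lemma~\ref{lem:reverse} has length $n=5\cdot3^{k-1}+O(k)$, and the gap is at least $n/5-O(\log n)$. Thus the constant $1/5$ of~\cite[Sec.~4.3]{FNRU26} is retained on four symbols.

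\section{A Matching Upper Bound for Edits and Rotations}\label{sec:tight}

We now show that the order of growth in Claim 2 is exact.

\begin{theorem}\label{thm:tight}
If $|\Sigma|\ge2$, then $AS_{\chi,\rho}(n)=\Theta(\sqrt n)$ for $\rho\in\{\mathtt{ins},\mathtt{del},\mathtt{sub},\mathtt{rot}\}$.
\end{theorem}

We start with a form of the monotonicity property of~\cite[Lemma~1]{FNRU26}.

\begin{lemma}\label{lem:monotone}
If $v$ is a substring of $w$, then $\sre(v)\le\sre(w)$.
\end{lemma}

\begin{proof}
Every right-extension of $v$ is one of $w$. For each position in a smallest suffixient set for $w$, take the longest right-extension of $v$ that it covers, if any, and select a position of $v$ covering that string. The selected positions are suffixient for $v$.
\end{proof}

The next lemma bounds the cost of appending a copy. Counting substrings that cross a position through the spacing of their other occurrences is the method of~\cite{FMI25}, which gives an $O(\sqrt n)$ bound for minimal unique substrings. We combine it with the usual split into a periodic and an aperiodic case.

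\begin{lemma}\label{lem:copy}
Let $y$ be a substring of $w$, and let $K=\lceil\sqrt{|wy|}\,\rceil$. Then $\sre(wy)\le\sre(w)+10K+2$.
\end{lemma}

\begin{proof}
Let $T=wy$ and $p=|w|$. Call a position $j>p$ \emph{costly} if $T[1\dd j]$ has a right-extension that does not occur in $T[1\dd j-1]$. By Lemma~\ref{lem:ends}, it suffices to show that at most $5K+1$ positions are costly.

For each costly $j$, fix such a right-extension $T[i_j\dd j]$. This is its leftmost occurrence, and $y$ occurs in $w$, so $i_j\le p$. Also, $T[i_j\dd j-1]$ occurs again some $s_j>0$ positions to the left, followed by a symbol other than $T[j]$. The shifts $s_j$ are distinct, because $j$ is the first position $q>p$ with $T[q]\ne T[q-s_j]$. The starts $i_j$ are distinct too: if $i_j=i_{j'}$ and $j<j'$, then $T[i_j\dd j]$ would also occur $s_{j'}$ positions to the left.

Call an interval $I$ \emph{aperiodic} if $|I|>K$ and $T[I]$ has no period $\le K$. The occurrences of $T[I]$ then start more than $K$ positions apart, so there are at most $K$ of them. Since the shifts are distinct, at most $K$ costly positions $j$ satisfy $I\subseteq[i_j\dd j-1]$.

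At most $2K$ costly positions satisfy $j\le p+2K$. We show that there are at most $3K+1$ others. For each of those, $[i_j\dd j-1]$ contains $I=[p+1\dd p+2K]$, so we are done if $I$ is aperiodic. Otherwise, let $d\le K$ be a period of $T[I]$, and extend $I$ to a maximal interval $[\ell\dd r]$ on which $T$ has period $d$.

If $r<|T|$, then $[p+1\dd r+1]$ is aperiodic, since a period $e\le K$ would give
\[
T[r+1]=T[r+1-e]=T[r+1-e-d]=T[r+1-d],
\]
against the maximality of $r$. Symmetrically, $[\ell-1\dd p+2K]$ is aperiodic if $\ell>1$. Hence, among the costly positions $j>p+2K$, at most $K$ have $j>r+1$, at most $K$ have $i_j<\ell$, and at most one has $j=r+1$. The rest satisfy $[i_j\dd j]\subseteq[\ell\dd r]$. For them $i_j<\ell+d$, as otherwise $T[i_j\dd j]$ would also occur $d$ positions to the left. Since the starts are distinct, there are at most $d\le K$ of these.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:tight})]
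The lower bound is part of Theorem~\ref{thm:main}. Let $|w|=n$. Every $w'\in\rho(w)$ can be written as $xcy$, where $x$ and $y$ are substrings of $w$ and $c$ is a symbol or empty. Appending $x$, $c$, and $y$ to $w$ in turn, Lemmas~\ref{lem:copy} and~\ref{lem:ends} give $\sre(ww')\le\sre(w)+O(\sqrt n)$. By Lemmas~\ref{lem:ends} and~\ref{lem:monotone},
\[
\chi(w')\le\sre(w')+2\le\sre(ww')+2\le\sre(w)+O(\sqrt n)\le\chi(w)+O(\sqrt n).\qedhere
\]
\end{proof}

\section{Conclusions and Open Questions}

The additive sensitivity bounds of~\cite{FNRU26} follow from one lemma on adding a symbol and two counts of positions. They hold on constant alphabets and for every sufficiently large length. With Theorem~\ref{thm:tight}, the order of the additive sensitivity of $\chi$ is now determined for all seven operations on alphabets of four or more symbols. We have not tried to optimize the leading constants, or the alphabet size for reversals.

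It is conjectured in~\cite{FNRU26} that an edit or a rotation can multiply $\chi$ by at most a constant. Our results do not decide this. Lemmas~\ref{lem:large} and~\ref{lem:small} show that such a constant would have to be at least $2$, and it would be interesting to know whether any family has a larger limiting ratio.

\end{document}
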